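\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}

\title{Upper bounds for topological Tverberg numbers beyond prime powers, valid in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_r(d)$ be the least $N$ such that every continuous map from the $N$-simplex to $\R^d$ sends $r$ pairwise disjoint faces to sets with a common point. Blagojevi\'c, Frick and Ziegler conjectured that $N_r(d)<r(d+1)$. This is known when $r$ or $r+1$ is a prime power or $2r+1$ is prime; for other $r$ the known bounds come from rounding up to one of these cases. We prove an upper bound which only asks $r$ to have a large prime factor. For instance, $N_{2p}(d)\le(2p+4)(d+1)$ for every prime $p$. We deduce that, simultaneously for all $d$, the quantity $N_r(d)/(d+1)-r$ is $O(\sqrt r\,(\log r)^{1.39})$ for all $r$, is $O((\log r)^{2.2})$ for almost all $r$, and is $O(\log r/\log\log r)$ for a positive proportion of $r$. The conjecture itself is not settled here.
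\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: topological Tverberg problem, Borsuk--Ulam theorems, wreath products.}
\footnotetext{AMS Classification: 52A35, 55M20, 55S91, 11N25.}}

\section*{Introduction}

Let $r\ge2$ and $d\ge1$ be integers, and let $f:\Delta_N\to\R^d$ be a continuous map defined on the simplex of dimension $N$. A \emph{Tverberg $r$-tuple} of $f$ is a family of $r$ pairwise disjoint faces whose images have a common point. We write $N_r(d)$ for the least $N$ such that every $f$ has one. Generic affine maps show that $N_r(d)\ge(r-1)(d+1)$. Equality holds when $r$ is a prime \cite{BSS} or a prime power \cite{Oz,Vo}. For every other $r$ it fails in large dimensions \cite{MW,BFZ,AKS}, and the problem is then to bound $N_r(d)$ from above. Blagojevi\'c, Frick and Ziegler \cite[Conjecture 5.5]{BFZ} conjectured in particular that
$$N_r(d)\le r(d+1)-1\qquad\text{for all $r$ and $d$.}$$

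{\it All the bounds in this paper hold for every $d$ at once. We therefore express them in terms of the excess}
$$\ex(r)=\sup_{d\ge1}\frac{N_r(d)}{d+1}-r .$$

The conjecture implies $\ex(r)\le0$. Frick and Sober\'on \cite{FS} proposed to prove it by finding $p$ faces with a common image point, for a large prime $p$, arranged in a cycle in which any $r$ consecutive faces are disjoint. Their argument requires a certain complex to be highly connected, and they report in an erratum that the proof of this is incomplete. The case $p=2r+1$ rests on a result of Vu\v ci\'c and \v Zivaljevi\'c \cite{VZ} and is unaffected. To our knowledge, the best upper bound in the literature is thus the following.

\begin{prop*}[\"Ozaydin, Volovikov; Frick--Sober\'on]
Let $q\ge r$ be a prime power and $\ell\ge 2r+1$ a prime. Then
$$\ex(r)\le\min\Bigl(q-1,\ \frac{\ell-1}2\Bigr)-r .$$
\end{prop*}

This bound depends on the distance to the next prime or prime power. We show that a large prime factor can take the place of primality.

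\begin{theo*}
Let $r=p\,m_1\cdots m_k$, where $p$ is an odd prime and $2\le m_i\le p$. For every $d\ge1$,
$$N_r(d)\le(p-1)(d+1)\prod_{i=1}^k\frac{p+2}{\lfloor p/m_i\rfloor}.$$
\end{theo*}

In particular $\ex(2p)\le4$, and $\ex(mp)\le2m^2$ whenever $p\ge2m$. Integers of this kind are more numerous than primes and are easier to find in short intervals. We obtain the following upper bounds for $\ex(r)$, up to constant factors.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & from the Proposition & from the Theorem\\ \hline
all $r$ & $r^{0.52}$ & $r^{1/2}(\log r)^{1.39}$\\
almost all $r$ & a fixed power of $r$ & $(\log r)^{2.2}$\\
a positive proportion of $r$ & $\log r$ & $\log r/\log\log r$
\end{tabular}
\end{center}

The first two entries of the middle column reflect what is known about prime gaps. The third cannot be replaced by $o(\log r)$, whatever is proved about primes. Our results fall short of the conjecture: they give no new case of the exact inequality, and we do not prove that $\ex(r)$ is bounded.

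\tableofcontents

\section{Preliminaries}

In \ref{weights}--\ref{wreath} we fix an odd prime $p$ and a dimension $d$, and we put
$$C=\Z/p\Z,\qquad n=(p-1)(d+1).$$
The group $C$ acts on functions defined on $C$ by $(c\cdot u)(s+c)=u(s)$.

\subsection{Weights}\label{weights}

Let $I$ be the set of the $N+1$ vertices of $\Delta_N$. A \emph{weight} is a vector $w\in[0,1]^I$. The \emph{mass} $|w|$ of a vector with non-negative coordinates is the sum of its coordinates. A non-zero weight defines a point $w/|w|$ of $\Delta_N$, which lies in the face spanned by the support of $w$.

Faces may be discarded from a Tverberg tuple, so $N_r(d)$ is non-decreasing in $r$. Hence
\begin{equation}\label{mono}
\ex(r)\le\ex(r')+r'-r\qquad\text{for } r\le r'.
\end{equation}

\subsection{Separated sets}\label{separated}

Let $2\le m\le p$. A subset of $C$ is \emph{$m$-separated} if it has at most one element among any $m$ consecutive residues. These are the stable sets used in \cite{FS}. Such a set has at most $\lfloor p/m\rfloor$ elements.

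\begin{defi}
We denote by $Q_m\subset[0,1]^C$ the space of vectors with $m$-separated support. The \emph{deficit} of $y\in Q_m$ is $\delta(y)=\lfloor p/m\rfloor-|y|\ge0$. The deficit of $y=(y_v)_{v\in I}\in Q_m^I$ is $\delta(y)=\sum_v\delta(y_v)$.
\end{defi}

The group $C$ acts diagonally on $Q_m^I$ and preserves the deficit.

\subsection{Wreath products}\label{wreath}

Let $E$ be the join of $n+1$ copies of $C$. It is an $(n-1)$-connected simplicial complex of dimension $n$, whose simplices are permuted freely by $C$. Let $V$ be the space of functions $C\to\R^{d+1}$ with sum zero. It is a representation of $C$ of dimension $n$.

Fix $h\ge1$. The words of length at most $h$ in the alphabet $C$ form a rooted tree, in which the children of $\nu$ are the words $\nu s$ with $s\in C$. The words of length $h$ are the \emph{leaves}, and the others are the \emph{nodes}. Put
$$X_h=\prod_{\nu\text{ node}}E,\qquad V_h=\bigoplus_{\nu\text{ node}}V .$$
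A family $\gamma=(c_\nu)$ of elements of $C$, indexed by the nodes, acts on the tree by $\gamma(\emptyset)=\emptyset$ and $\gamma(\nu s)=\gamma(\nu)\,(s+c_\nu)$. It acts on $X_h$ and on $V_h$ by $(\gamma x)_{\gamma(\nu)}=c_\nu\cdot x_\nu$. These transformations form the iterated wreath product $G_h$. Separating the root from its $p$ subtrees gives, for $h\ge 2$,
$$G_h=G_{h-1}^{\,p}\rtimes C,\qquad X_h=E\times X_{h-1}^{\,p},\qquad V_h=V\oplus V_{h-1}^{\,p}.$$
The action on $X_h$ is free and cellular. The spaces $X_h$ and $V_h$ have the same dimension $n_h$, which is even.

Borsuk--Ulam theorems for these groups go back to Gromov \cite{Gr} for $p=2$; see Karasev \cite{Ka} for odd $p$. We prove the version that we need.

\begin{prop}[{\it Cf.} \cite{Gr,Ka}]\label{BU}
Every continuous $G_h$-equivariant map $X_h\to V_h$ has a zero.
\end{prop}

\begin{proof}
Such a map is a section of the vector bundle $\xi_h=(X_h\times V_h)/G_h$ over $Y_h=X_h/G_h$. This bundle is orientable because $G_h$ has odd order. We show that its Euler class $e(\xi_h)\in H^{n_h}(Y_h;\F_p)$ is not zero.

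For $h=1$, the representation $V$ is a sum of $n/2$ non-trivial complex characters. Its Euler class in $H^n(BC;\F_p)$ is therefore a non-zero multiple of the $(n/2)$-th power of the polynomial generator of degree two. The map $H^n(BC;\F_p)\to H^n(Y_1;\F_p)$ is injective since $E$ is $(n-1)$-connected. So $e(\xi_1)\neq0$.

For $h\ge2$, the projection $\pi:Y_h\to Y_1$ is a fibre bundle with fibre $Y_{h-1}^{\,p}$, and its monodromy permutes the factors cyclically. We have $\xi_h=\pi^*\xi_1\oplus\eta$, where $\eta$ restricts on the fibre to the product of $p$ copies of $\xi_{h-1}$. Put $A=H^{n_{h-1}}(Y_{h-1};\F_p)$ and $\alpha=e(\xi_{h-1})\in A$. By induction $\alpha\ne0$.

The top cohomology of the fibre is $A^{\otimes p}$, on which the monodromy permutes the factors without signs. The base has dimension $n$ and the fibre has dimension $pn_{h-1}$, so the Serre spectral sequence gives
$$H^{n_h}(Y_h;\F_p)\cong H^n(Y_1;A^{\otimes p}),$$
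with local coefficients on the right. By multiplicativity, $e(\xi_h)$ corresponds to the product of $e(\xi_1)$ with the invariant element $\alpha^{\otimes p}$. Choose a linear form $\varphi$ on $A$ with $\varphi(\alpha)=1$. Then $\varphi^{\otimes p}:A^{\otimes p}\to\F_p$ is a morphism of local systems, and it sends this product to $e(\xi_1)\neq0$.
\end{proof}

\subsection{Integers with a large prime factor}

We shall use three results of analytic number theory. The words \emph{almost all} refer to natural density.

\begin{prop}[Merikoski \cite{Me}]\label{Mer}
For all large enough $x$, the interval $[x,\,x+x^{1/2}(\log x)^{1.39}]$ contains an integer with a prime factor greater than $x^{18/19}$.
\end{prop}

\begin{prop}[Matom\"aki--Ter\"av\"ainen {\cite[Theorem 1.1]{MT}}]\label{MaTe}
For almost all integers $x$, the interval $(x,\,x+(\log x)^{2.1}]$ contains a product of two primes, one of which is at most $(\log x)^{1.1}$.
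\end{prop}

Put $\psi(j)=(j/\phi(j))^2$, where $\phi$ is Euler's function. Recall that $\sum_{j\le J}\psi(j)\ll J$. The third result is the standard upper bound sieve for two linear forms.

\begin{prop}[{\it Cf.} {\cite[Chapter 2]{HR}}]\label{sieve}
Let $a_1,a_2\ge1$ and $b_1,b_2$ be integers with $D=a_1a_2|a_1b_2-a_2b_1|\ne0$, and let $Y\ge2$. The number of integers $0\le t\le Y$ for which $a_1t+b_1$ and $a_2t+b_2$ are both prime is $O\bigl(\psi(D)\,Y/(\log Y)^2\bigr)$, with an absolute constant.
\end{prop}

\section{Results}

\subsection{Known bounds}\label{known}

Let $g(r)$ be the best bound on $\ex(r)$ given by the Proposition of the introduction. That Proposition follows from \eqref{mono} and two facts: $\ex(q)=-1$ for a prime power $q$ \cite{Oz,Vo}, and $\ex((\ell-1)/2)\le0$ for a prime $\ell\ge5$ \cite[Section 3]{FS}.

The theorem of Baker, Harman and Pintz \cite{BHP} gives $g(r)\ll r^{0.525}$, and Li \cite{Li1} lowers the exponent to $0.52$. For almost all $r$, Jia's theorem \cite{Jia} gives $g(r)\ll r^{1/20+\varepsilon}$. This exponent has since been improved \cite{Li2}, but the unconditional bounds known to us are still powers of $r$.

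In the other direction, there are $O(x/\log x)$ prime powers up to $x$. So a set of integers on which $g(r)=o(\log r)$ has density zero. Similarly, for each fixed $K$, Proposition \ref{sieve} shows that the primes $p$ with $g(2p)\le K$ have density zero among the primes.

\subsection{Statement of the results}

\begin{theo}\label{main}
Let $p$ be an odd prime, $k\ge0$, and $m_1,\dots,m_k$ integers with $2\le m_i\le p$. Put $r=p\,m_1\cdots m_k$. For every $d\ge1$,
$$N_r(d)\le(p-1)(d+1)\prod_{i=1}^k\frac{p+2}{\lfloor p/m_i\rfloor}.$$
\end{theo}

The case $k=0$ is the theorem of B\'ar\'any, Shlosman and Sz\H ucs \cite{BSS}.

\begin{coro}\label{mp}
Let $p$ be an odd prime. Then $\ex(2p)\le4$, and $\ex(mp)\le2m^2$ for $1\le m\le p/2$.
\end{coro}

\begin{proof}
The case $m=1$ is the case $k=0$. Otherwise take $k=1$. For $m=2$ we have $(p-1)(p+2)/\lfloor p/2\rfloor=2p+4$. In general $\lfloor p/m\rfloor\ge(p-m+1)/m$, whence
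$$\ex(mp)\le\frac{m(p-1)(p+2)}{p-m+1}-mp=\frac{m(mp-2)}{p-m+1}\le2m^2.\qedhere$$
\end{proof}

\begin{theo}\label{general}
\leavevmode
\begin{enumerate}
\item For all large enough $r$, we have $\ex(r)\le2\,r^{1/2}(\log r)^{1.39}$.
\item For almost all $r$, we have $\ex(r)\le3(\log r)^{2.2}$.
\item The set of $r$ with $\ex(r)\le2\log r/\log\log r$ has positive lower density.
\end{enumerate}
\end{theo}

\section{Proof}

We start from the weight $(1,\dots,1)$ and divide it repeatedly. At step $i\le k$, each weight is replaced by a cycle of $p$ weights, any $m_i$ consecutive ones having disjoint supports. At the last step, each weight is replaced by $p$ weights with disjoint supports. Every division depends on its own parameter in $E$, and Proposition \ref{BU} chooses all the parameters at once.

The cyclic arrangement is the idea of \cite{FS}, and equalising masses as well as images follows the constraint method of \cite{BFZ0}. The difference from \cite{FS} is that each member of a cycle will carry at least $p$ faces, instead of one. The sharp connectivity sought there is then unnecessary. We can afford to lose $O(d)$ vertices for each member of the cycle, and an explicit contraction achieves this.

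\subsection{Study of the case $r=p\,m_1\cdots m_k$}

\subsubsection{A contraction}

In this paragraph and the next, fix $2\le m\le p$ and put
$$a=\lfloor p/m\rfloor,\qquad \kappa=\min(2,a).$$
Let $y^\star\in Q_m$ be the indicator vector of $\{0,m,\dots,(a-1)m\}$. Its deficit is zero.

\begin{lemm}\label{contraction}
There is a homotopy $H_t:Q_m\to Q_m$ from the identity to the constant map $y^\star$ such that $\delta(H_t(y))\le\delta(y)+\kappa$ for all $y$ and $t$.
\end{lemm}

\begin{proof}
We concatenate $a$ stages, numbered $0,\dots,a-1$.

In stage $0$, scale linearly to zero the coordinates indexed by the residues of $-(m-1),\dots,m-1$. The support has at most two elements among these residues, and at most $a$ elements in all, so the mass drops by at most $\kappa$. The support is now contained in $[m,p-m]$. Then raise the coordinate $0$ linearly to $1$. The support remains $m$-separated, and the mass is now at least $|y|-\kappa+1$.

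Let $1\le j\le a-1$. Suppose that before stage $j$ the coordinates $0,m,\dots,(j-1)m$ are equal to $1$ and the rest of the support lies in $[jm,\,p-m]$. Scale to zero the coordinates $jm,\dots,(j+1)m-1$. At most one of them is non-zero, so the mass drops by at most $1$. Then raise the coordinate $jm$ to $1$. The residue $jm$ is at cyclic distance at least $m$ from $0,m,\dots,(j-1)m$ and from $[(j+1)m,\,p-m]$, so the support remains $m$-separated. The hypothesis now holds for $j+1$, and the mass is at least what it was before the stage.

The mass thus never falls below $|y|-\kappa$. After the last stage the vector is $y^\star$, because $am>p-m$.
\end{proof}

\subsubsection{Equivariant families}

\begin{lemm}\label{family}
There is a continuous $C$-equivariant map $y:E\to Q_m^I$ whose values have deficit at most $\kappa n$.
\end{lemm}

\begin{proof}
Let $Q(D)\subset Q_m^I$ be the set of points of deficit at most $D$. Apply the homotopy of Lemma \ref{contraction} to the factors of $Q_m^I$, one after the other. A factor already treated has deficit zero, and the deficit of the factor being treated exceeds its initial value by at most $\kappa$. Hence the inclusion $Q(D)\to Q(D+\kappa)$ is null-homotopic.

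We construct $y$ so that it sends the $j$-skeleton of $E$ into $Q(\kappa j)$. Send one vertex of each orbit to $(y^\star,\dots,y^\star)$ and extend by equivariance. Suppose $y$ is defined on the $(j-1)$-skeleton, and choose one $j$-simplex in each orbit. Its boundary is mapped into $Q(\kappa(j-1))$, so $y$ extends over the simplex with values in $Q(\kappa j)$. Extend again by equivariance. The construction ends at $j=n$.
\end{proof}

The point is that the bound $\kappa n$ does not depend on the number of vertices. For a weight $w$ and a point $z\in E$, define $p$ weights by
\begin{equation}\label{divide}
w^s(v)=w(v)\,y(z)_v(s),\qquad s\in C,\ v\in I .
\end{equation}
We call them the \emph{$m$-division} of $w$ with parameter $z$.

\begin{lemm}\label{division}
The support of each $w^s$ is contained in that of $w$. The supports of $w^0,\dots,w^{m-1}$ are pairwise disjoint. Moreover
$$\sum_{s\in C}|w^s|\ge a|w|-\kappa n .$$
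\end{lemm}

\begin{proof}
The first assertion is clear, and the second holds because each $y(z)_v$ has $m$-separated support. Since $0\le w(v)\le1$ and deficits are non-negative,
$$\sum_s|w^s|=\sum_vw(v)\bigl(a-\delta(y(z)_v)\bigr)\ge a|w|-\delta(y(z))\ge a|w|-\kappa n.\qedhere$$
\end{proof}

\subsubsection{Weights on the tree}

We now take the data of Theorem \ref{main}. Put $h=k+1$ and $m_h=p$. For $1\le i\le h$, put $a_i=\lfloor p/m_i\rfloor$ and $\kappa_i=\min(2,a_i)$. Note that $a_h=\kappa_h=1$.

\paragraph{Choice of the simplex.}
For $0\le i\le k$, let
$$\theta_i=n\prod_{j=i+1}^k\frac{p+2}{a_j}\ \ge\ n .$$
Take $N=\lfloor\theta_0\rfloor$ and let $f:\Delta_N\to\R^d$ be continuous. We have to find a Tverberg $r$-tuple of $f$. Define
$$\lambda_0=N+1,\qquad\lambda_i=\frac{a_i\lambda_{i-1}-\kappa_in}{p}\quad(1\le i\le h).$$

\begin{lemm}\label{positive}
We have $\lambda_h>0$.
\end{lemm}

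\begin{proof}
We have $\lambda_0>\theta_0$. If $1\le i\le k$ and $\lambda_{i-1}>\theta_{i-1}$, then
$$\lambda_i>\frac{(p+2)\theta_i-2n}{p}\ge\theta_i .$$
Thus $\lambda_k>\theta_k=n$, and $\lambda_h=(\lambda_k-n)/p>0$.
\end{proof}

\paragraph{Construction of the weights.}
For each $i$, fix a map given by Lemma \ref{family} with $m=m_i$. Let $x=(x_\nu)\in X_h$. We attach a weight $w_\nu(x)$ to every word $\nu$ of the tree. At the root, $w_\emptyset(x)=(1,\dots,1)$. If $\nu$ is a node of length $i-1$, then $(w_{\nu s}(x))_{s\in C}$ is the $m_i$-division of $w_\nu(x)$ with parameter $x_\nu$.

These weights depend continuously on $x$. The equivariance in Lemma \ref{family} reads $y(c\cdot z)_v(s+c)=y(z)_v(s)$. By \eqref{divide} and induction on the length of $\nu$, it gives
\begin{equation}\label{equiv}
w_{\gamma(\nu)}(\gamma x)=w_\nu(x)\qquad\text{for all }\gamma\in G_h .
\end{equation}

\subsubsection{The test map}

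Some of the weights may vanish, so we extend $f$ with a cut-off. Put $F(0)=0$ and
$$F(w)=\min\bigl(1,|w|/\lambda_h\bigr)\,f\bigl(w/|w|\bigr)\qquad\text{for }w\neq0 .$$
By Lemma \ref{positive} and the boundedness of $f$, this is a continuous map $[0,1]^I\to\R^d$.

For a word $\nu$, let $F_\nu(x)$ be the mean of $F(w_\mu(x))$ over the leaves $\mu$ which begin with $\nu$, and put
$$\Phi_\nu(x)=\bigl(|w_\nu(x)|,\,F_\nu(x)\bigr)\in\R^{d+1}.$$
Define $\Psi:X_h\to V_h$ by
$$\Psi(x)_\nu(s)=\Phi_{\nu s}(x)-\frac1p\sum_{t\in C}\Phi_{\nu t}(x).$$
By \eqref{equiv} we have $\Phi_{\gamma(\nu)}(\gamma x)=\Phi_\nu(x)$, so $\Psi$ is $G_h$-equivariant.

\subsubsection{Conclusion}

By Proposition \ref{BU} there is a point $x$ with $\Psi(x)=0$. We fix it and drop it from the notation. The $p$ children of any node now have the same value of $\Phi$.

\paragraph{The masses.}
Let $\nu$ be a node of length $i-1$. Its children have equal masses, so Lemma \ref{division} gives
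$$|w_{\nu s}|\ge\frac{a_i|w_\nu|-\kappa_in}{p}\qquad\text{for every }s\in C .$$
By induction, every word of length $i$ has mass at least $\lambda_i$. In particular, for every leaf $\mu$, the weight $w_\mu$ is non-zero and $F(w_\mu)=f(w_\mu/|w_\mu|)$.

\paragraph{The images.}
For a node $\nu$, the vector $F_\nu$ is the mean of the vectors $F_{\nu s}$, which are all equal. So $F_{\nu s}=F_\nu$ for every $s$. It follows that $f(w_\mu/|w_\mu|)=F_\emptyset$ for every leaf $\mu$.

\paragraph{The supports.}
Consider the leaves $s_1\dots s_h$ with $s_i\in\{0,\dots,m_i-1\}$ for every $i$. There are $m_1\cdots m_k\,p=r$ of them. Two distinct ones have a longest common prefix $\nu$, say of length $i-1$. They continue with two different letters $s,s'\in\{0,\dots,m_i-1\}$. By Lemma \ref{division}, their supports are contained in those of $w_{\nu s}$ and $w_{\nu s'}$, which are disjoint.

The supports of these $r$ weights therefore span pairwise disjoint faces, and the image of each contains $F_\emptyset$. This proves Theorem \ref{main}.\qed

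\begin{rema}
For $k\ge1$ the bound of Theorem \ref{main} exceeds $r(d+1)$, since $(p-1)(p+2)>p^2$. The loss has two sources: $m_i$ need not divide $p$, and each of the first $k$ steps incurs the deficit of Lemma \ref{family}.
\end{rema}

\subsection{Study of the other values of $r$}

We prove Theorem \ref{general}. By \eqref{mono} and Corollary \ref{mp}, if $p$ is an odd prime with $p\ge2m$ and $mp\ge r$, then
\begin{equation}\label{round}
\ex(r)\le(mp-r)+2m^2 .
\end{equation}

\subsubsection{All large $r$}

Proposition \ref{Mer} with $x=r$ provides a prime $p>r^{18/19}$ and an integer $m$ with $0\le mp-r\le r^{1/2}(\log r)^{1.39}$. For large $r$ we have $m\le2r^{1/19}\le p/2$. Then \eqref{round} gives
$$\ex(r)\le r^{1/2}(\log r)^{1.39}+8r^{2/19},$$
which proves the first assertion.

\subsubsection{Almost all $r$}

For almost all $r$, Proposition \ref{MaTe} provides primes $m\le(\log r)^{1.1}$ and $p$ with $0<mp-r\le(\log r)^{2.1}$. For large $r$ we have $p\ge2m$. Then \eqref{round} gives
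$$\ex(r)\le(\log r)^{2.1}+2(\log r)^{2.2},$$
which proves the second assertion.

\subsubsection{A positive proportion of $r$}

Let $x$ be large. Put $L=\log x$, $M=\lfloor L^{1/3}\rfloor$, $H=\lfloor L/\log L\rfloor$ and
$$\mathcal A=\{mp\in(x,2x]\ :\ 1\le m\le M,\ p\text{ prime}\}.$$
Here $p>x/M>2M$, so each element of $\mathcal A$ has only one such representation. By the prime number theorem,
$$\#\mathcal A\sim\frac{x\log M}{L}\asymp\frac xH .$$

\begin{lemm}\label{pairs}
The number of pairs $(b,b')\in\mathcal A^2$ with $0<b'-b<H$ is $O(x/H)$.
\end{lemm}

\begin{proof}
Fix $m,m'\le M$ and $0<j<H$, and put $e=\gcd(m,m')$. We count the pairs of primes $(p,p')$ with $m'p'-mp=j$ and $mp\le2x$. There are none unless $e$ divides $j$. If $(u,u')$ is the smallest one, all of them have the form
$$\Bigl(u+\frac{m'}e\,t,\ u'+\frac me\,t\Bigr),\qquad 0\le t\le\frac{2xe}{mm'} .$$
For these two linear forms, $D=(m/e)(m'/e)(j/e)$. By Proposition \ref{sieve}, the count is
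$$\ll\psi(m)\,\psi(m')\,\psi(j/e)\,\frac{xe}{mm'L^2}.$$
The sum of $\psi(j/e)$ over the multiples $j<H$ of $e$ is $O(H/e)$. Summing over $m$ and $m'$, we find that the number of pairs is
$$\ll\frac{xH}{L^2}\Bigl(\sum_{m\le M}\frac{\psi(m)}m\Bigr)^2\ll\frac{xH(\log M)^2}{L^2}\ll\frac xH.\qedhere$$
\end{proof}

For an integer $r$, let $\rho(r)$ be the number of elements of $\mathcal A$ in $[r,r+H)$. Then $\sum_r\rho(r)=H\,\#\mathcal A\asymp x$. Lemma \ref{pairs} gives
$$\sum_r\rho(r)^2\le H\,\#\mathcal A+2H\cdot O(x/H)\ll x .$$
By the Cauchy--Schwarz inequality, $\rho(r)>0$ for $\gg x$ integers $r$, all of which lie in $(x-H,2x]$. For each of them, \eqref{round} gives
$$\ex(r)\le H+2M^2\le\frac{2\log r}{\log\log r}.$$
This holds for every large $x$, so the third assertion follows. The proof of Theorem \ref{general} is complete.\qed

\end{document}
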